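\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\Sad}{\mathsf{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\title{The saddle points of the Gaussian free field and SLE$_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how the SLE$_4$ level lines of the Gaussian free field respond to a perturbation of the field. For any number of lines, the derivative of every passage or connection probability is shown to be an integral over explicit configurations in which four arms meet at a point. These points act as saddle points of the field. Under an increasing perturbation the lines change by reconnecting at saddles, and we obtain the joint intensity of the critical perturbation, the saddle, the curves and the field. For two lines the density of saddles is a product of sines, equal to a correlation function of a marginal operator of the self-dual compactified field. If a discontinuity of the boundary condition is moved along the boundary, the two lines exchange their end points at a single saddle, whose law is given by an elementary formula.
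\end{abstract}

\section{Introduction}

The planar Gaussian free field is only a distribution, but it has level lines, and these are Schramm-Loewner evolutions with $\kappa=4$ \cite{SS,Dub}. Many of their topological properties can be computed exactly. The basic example is Schramm's formula for the probability that a line passes on a given side of a point \cite{Sch}. Hagendorf, Bernard and Bauer \cite{HBB} extended it to the annulus in order to see how the lines react when the boundary conditions change. Their work also brought in the SU$(2)$ symmetry of the field compactified at the self-dual radius. Since then, level lines have been studied in multiply connected domains \cite{IK,AB}, and their connection probabilities have been found in polygons \cite{PW,KPS} and annuli \cite{HLW}.

These results describe one field at a time. They do not say where and how the lines of a given sample rearrange themselves when the field is varied. For a smooth function Morse theory gives the answer: level lines reconnect at saddle points. The derivative of a crossing probability is then an expected number of pivotal saddles, in analogy with Russo's formula in percolation \cite{Rus}. For smooth Gaussian fields this idea is developed in \cite{BMR}. The free field has neither values nor a gradient, and its level lines at a fixed height never touch.

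The purpose of this article is to show that the free field nevertheless has such a theory, and that it is exactly solvable. Consider first a simply connected domain with four boundary arcs, on which the field $h$ alternates between $+\lambda$ and $-\lambda$. Let $\mathcal E$ be the event that the level lines leave the two positive arcs connected. We prove that for every smooth, compactly supported $f$,
\begin{equation}\label{eq:intro1}
\frac{\diff}{\diff s}\Big|_{s=0}\Prob[h+sf\in\mathcal E]=\frac{8}{\pi\lambda}\int f(z)\,\frac{\prod_{k=1}^4\sin\pi\omega_k(z)}{r(z)^2}\,\diff^2z .
\end{equation}
Here $\omega_k$ are the harmonic measures of the arcs and $r$ is the conformal radius. The integrand is the density of an actual random point. At the critical value of $s$, the two lines meet at this point and form a four-sided radial SLE$_4$, with independent free fields in the four sectors.

Our main results extend \eqref{eq:intro1} to any number of lines and to all joint passage and connection events. They also identify every jump of the lines under an increasing perturbation. As an application we vary the boundary condition itself. Let one marked point travel along the side of the triangle formed by the other three. The lines then reconnect once, at a point whose harmonic measure coordinates in the triangle have density
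\begin{equation}\label{eq:intro2}
2\,(1-\pi\omega\cot\pi\omega),
\end{equation}
where $\omega$ is the harmonic measure of that side.

Several of the objects involved are known. Up to an unspecified constant, the weight in \eqref{eq:intro1} is the rescaled probability that both lines come close to $z$ \cite{Zhan,LLW}. The paper \cite{LLW} also gives the Radon-Nikodym derivative of the lines under a shift by Green's functions. Versions of Schramm's formula for two curves are in \cite{GC,LV}. For a constant shift of a field with constant boundary values, Wang and Wu \cite{WW} related the level lines to the process of SLE$_4$ bubbles of \cite{WeWu}, and the same bubbles form one part of our formula. In one dimension, the analogues of our two main theorems are Zambotti's integration by parts formula \cite{Zam} and Williams' decomposition of a Brownian path at its minimum \cite{Wil}. To our knowledge, neither a Russo formula nor the law of the reconnection of two lines was known for the continuum free field.

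The article is organised as follows. Section~\ref{sec:basics} recalls the facts on level lines and SLE$_4$ that we use. In section~\ref{sec:four} we derive \eqref{eq:intro1} from a martingale. Section~\ref{sec:russo} contains the general formula \eqref{eq:main}. In section~\ref{sec:saddle} we deduce the pathwise description \eqref{eq:jumps} and the law (\ref{eq:sweep1}, \ref{eq:sweep2}) for a moving boundary condition. We conclude in section~\ref{sec:concl}. An appendix contains two estimates from potential theory and a monotonicity lemma.

\section{Level lines and SLE$_4$}\label{sec:basics}

\subsection{Level lines}

All our statements are conformally invariant. Unless stated otherwise $D$ is the unit disc, with marked points $x_1,\dots,x_{2N}$ in counterclockwise order and arcs $I_k=(x_k,x_{k+1})$. We put $h=h^0+\varphi$. Here $h^0$ is the Dirichlet free field with covariance $(-\Delta)^{-1}$, and $\varphi$ is the bounded harmonic function equal to $\lambda=\sqrt{\pi/8}$ on the odd arcs and to $-\lambda$ on the even ones. We use the following facts \cite{SS,Dub,WW,PW}.

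\paragraph{The lines.} From each $x_k$ starts a level line, a simple curve determined by $h$. It ends at another marked point and is the reversal of the line from that point. We thus have $N$ disjoint chords, whose union $\Gamma$ almost surely avoids any given point of $D$. Adding to $h$ a smooth function supported inside a disc does not change the lines before they reach that disc. In the upper half-plane, the line from $x_k$ has driving process
\begin{equation}\label{eq:sde}
\diff W_t=2\,\diff B_t+4\,\partial_k\ln\mathcal Z\,\diff t,\qquad \mathcal Z=\prod_{i<j}|x_i-x_j|^{\epsilon_i\epsilon_j/2},
\end{equation}
where $2\lambda\epsilon_j$ is the jump of the boundary values at $x_j$. This equation and the martingale property below also hold when the signs $\epsilon_j=\pm1$ do not alternate.

\paragraph{Markov property.} Let $A$ be obtained by exploring some of the lines in turn, each up to a stopping time. Given $A$, the field is a free field in $D\setminus A$ with values $\pm\lambda$ on the two sides of the explored curves, and the rest of $\Gamma$ consists of its level lines. We write $h_A$ for its mean, $G_A$ for its covariance, and $r_A(v)$ for the conformal radius of $D\setminus A$ at $v$. In particular $h_\Gamma=\lambda\sigma$, where the \emph{sign} $\sigma=\pm1$ is constant on each component of $D\setminus\Gamma$.

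Along an exploration, $h_A(v)$ is a continuous martingale with quadratic variation $\ell_A(v)=(2\pi)^{-1}\ln(r(v)/r_A(v))$. Its covariation with $h_A(w)$ is the decrease of $G_A(v,w)$, hence non-decreasing in time.

\paragraph{Two consequences.} Let $\vartheta$ be either of the probabilities $\Prob[\sigma(v)=\pm1|A]$, and let $d(v)=\dist(v,A\cup\partial D)$. Then $\E[\ell_\Gamma(v)-\ell_A(v)|A]=4\lambda^2\vartheta(1-\vartheta)$. By Koebe's theorem, $\dist(v,\Gamma)\le d(v)/8$ implies $r_\Gamma(v)\le r_A(v)/2$. Therefore
\begin{equation}\label{eq:onept}
\Prob[\dist(v,\Gamma)\le d(v)/8\,|A]\le C\vartheta,\qquad \E\big[|h_\Gamma(v)-h_A(v)|\,\big|A\big]\le4\lambda\vartheta .
\end{equation}

Next, for $f\in C_c^\infty(D)$ put $X_f=\langle h,-\Delta f\rangle$. The law of $h+sf$ has density $\exp(sX_f-s^2\|\nabla f\|^2/2)$ with respect to that of $h$. Let $\omega_\Gamma(w,\cdot)$ be harmonic measure in $D\setminus\Gamma$, and put $H_\Gamma f(w)=\int f(z)\,\omega_\Gamma(w,\diff z)$. Given $\Gamma$, the covariance of $X_f$ and $\langle h,g\rangle$ is $\langle f-H_\Gamma f,g\rangle$. If $A$ avoids the support of $f$, then given $A$ this covariance is $\langle f,g\rangle$ and $X_f$ is centred. Comparing the two and letting $g\to\delta_w$ gives
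\begin{equation}\label{eq:harm}
\E[\sigma(w)X_f|A]=\lambda^{-1}\E[H_\Gamma f(w)|A].
\end{equation}

\subsection{Four-sided radial SLE$_4$ and bubbles}

Let $O$ be simply connected with four marked boundary points, and let $z\in O$. \emph{Four-sided radial} SLE$_4$, with law $\Q_{O,z}$, consists of four simple curves from these points which tend to $z$ and are otherwise disjoint \cite{HL,HPW}. Given initial segments of the curves, each continues as a radial SLE$_4(2,2,2)$ with force points at the other three tips. In chordal coordinates this amounts to an additional force point of weight $-8$ at $z$ \cite{SW}.

Let now $z\in\partial O$ and $w\in O$. Condition a chordal SLE$_4$ between two points close to $z$ to separate $w$ from the long boundary arc. As the end points tend to $z$, it converges in law, as a curve, to a simple loop $\beta$ rooted at $z$ and surrounding $w$ \cite{ShW,ZhanB}. We denote its law by $\nu_{O,z,w}$. It is the normalised restriction of the SLE$_4$ \emph{bubble measure} at $z$. This measure is conformally invariant up to constant factors, and the mass of the bubbles surrounding $w$ is proportional to the Poisson kernel. Hence there is a unique measure $\Lambda_O$ on pairs $(z,\beta)$ whose restriction to $\{\beta\text{ surrounds }w\}$ is $\omega_O(w,\diff z)\,\nu_{O,z,w}(\diff\beta)$ for every $w$ \cite{WeWu}.

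\section{A correlation function with four marked points}\label{sec:four}

In this section $N=2$, and $\omega_k$ is the harmonic measure of $I_k$. For a quadrilateral $O$ with conformal radius $r$, define
\begin{equation}\label{eq:rho}
\varrho_O(z)=\frac{16}{\pi}\,\frac{\prod_{k=1}^4\sin\pi\omega_k(z)}{r(z)^2}.
\end{equation}
In the half-plane, with $y=\mathrm{Im}\,z$ and $x_{ij}=|x_i-x_j|$, this reads
\begin{equation}\label{eq:rhoH}
\varrho(z)=\frac4\pi\,\frac{y^2\,x_{12}x_{23}x_{34}x_{41}}{\prod_k|z-x_k|^2}.
\end{equation}
The event $\mathcal E$ that $I_1$ and $I_3$ lie on the same component has probability $p=x_{12}x_{34}/(x_{13}x_{24})$ \cite{PW}. We put $q=1-p$.

\begin{proposition}\label{prop:four}
For $f\in C_c^\infty(O)$ we have $\E[\one_{\mathcal E}X_f]=(2\lambda)^{-1}\int f\varrho_O$.
\end{proposition}

\begin{proof}
Put $m=\omega_1+\omega_3$ and
\[
U(z)=p\,(\omega_2-\omega_4)^2+q\,(\omega_1-\omega_3)^2+m(1-m).
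\]
Grow the line from $x_1$ and evaluate all quantities in the slit domain. The product $p\mathcal Z$ has the form \eqref{eq:sde} with signs $(+,+,-,-)$. Weighting by the martingale $p_t$ therefore gives the level line of a field with mean $\lambda+2\lambda(\omega_2-\omega_4)$. Likewise, weighting by $q_t$ corresponds to the mean $-\lambda+2\lambda(\omega_1-\omega_3)$. The unweighted mean is $\lambda(2m-1)$. Each of these means has quadratic variation $\ell_t$, so
\[
p_t\big(4\lambda^2(\omega_2-\omega_4)_t^2-\ell_t\big),\qquad q_t\big(4\lambda^2(\omega_1-\omega_3)_t^2-\ell_t\big),\qquad 4\lambda^2m_t(1-m_t)+\ell_t
\]
are local martingales. The term $\ell_t$ cancels from their sum, and $U_t$ is a bounded martingale.

Suppose that the line ends at $x_4$, so that $p_t\to1$. If it cuts off $z$ together with $I_4$, then $U_t\to1$. Otherwise $U_t\to\omega_2$, the conditional probability that the second chord cuts off $z$ together with $I_2$. The other ending is symmetric. Hence $U(z)$ is the probability that $z$ is not between the two chords.

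We have $\sigma(z)=2\cdot\one_{\mathcal E}-1$ between the chords, and the opposite sign elsewhere. Checking the four cases gives $\one_{\mathcal E}\,\sigma(z)=\one_{\sigma(z)=1}-\one_{z\text{ not between}}$. Thus $\E[\one_{\mathcal E}\,\sigma(z)]=m-U$, and $\E[\one_{\mathcal E}X_f]=\lambda\int f\,\Delta U$.

To compute $\Delta U$, take $(x_1,\dots,x_4)=(0,p,1,\infty)$ and $a_k=1/(z-x_k)$. Then
\begin{align*}
\tfrac{\pi^2}{2}\Delta U&=p\,|a_3-a_2-a_1|^2+q\,|a_2-a_1+a_3|^2-|a_2-a_1-a_3|^2\\
&=4q\,\mathrm{Re}\big[(a_2-a_1)\bar a_3\big]-4p\,\mathrm{Re}\big[(a_3-a_2)\bar a_1\big]=\frac{8pq\,y^2}{|z|^2|z-p|^2|z-1|^2}.
\end{align*}
Since $\lambda^2=\pi/8$, this says that $2\lambda^2\Delta U=\varrho$.
\end{proof}

This proves \eqref{eq:intro1}. For a closed disc $B$, let $A_B$ be the union of the lines from all marked points, each stopped when it first meets $B$. If some line reaches $B$, let $D_B$ be the component of the complement of $A_B$ that contains the interior of $B$. Its marked points are the tips of the lines that reach $B$, and we call their number $k$.

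\begin{lemma}\label{lem:weight}
For $B\subset O$, $z$ in the interior of $B$ and $\Theta$ bounded,
\[
\E[\one_{k=4}\,\varrho_{D_B}(z)\,\Theta(A_B)]=\varrho_O(z)\,\Q_{O,z}[\Theta(A_B)].
\]
\end{lemma}

\begin{proof}
Explore the four lines in turn. Let $\varrho_t(z)$ be \eqref{eq:rho} in the slit domain, and zero once a chord is complete. It is bounded, and it is continuous in $t$ because some $\omega_k$ tends to zero when a chord closes. For $f$ supported inside $B$, proposition~\ref{prop:four} shows that $\int f\varrho_t$ is the conditional expectation of $2\lambda\one_{\mathcal E}X_f$. Hence $\varrho_t(z)$ is a martingale. By Girsanov's theorem, weighting by it replaces $\mathcal Z$ in \eqref{eq:sde} by
\begin{equation}\label{eq:vortex}
\varrho\,\mathcal Z=\frac4\pi\,y^2\prod_{i<j}x_{ij}^{1/2}\prod_k|z-x_k|^{-2}.
\end{equation}
This gives weight $2$ to the other three points and weight $-8$ to $z$, as required.
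\end{proof}

In the notation of \cite{HBB}, \eqref{eq:vortex} is the correlation function of four boundary operators $\psi_+$ with a winding operator $\varphi_{0,\pm2}$ of the self-dual compactified field. The latter has weights $(1,1)$ and is the product of a left and a right SU$(2)$ current. The results below give it a geometric meaning: it marks a saddle.

\section{Variation of passage and connection probabilities}\label{sec:russo}

\subsection{The saddle measure}

We return to general $N$ and fix any countable dense set $\mathcal W\subset D$. The \emph{type} $\tau$ of $\Gamma$ records the indicators of the following events: $\sigma(w)=1$, for each $w\in\mathcal W$; and two positive arcs lie on the same component, for each such pair. Types lie in $\{0,1\}^{\mathbb N}$, with its product order and topology, and $\tau$ determines $\Gamma$. A \emph{cylinder function} $F(\tau)$ depends on the link pattern and on finitely many signs $\sigma(w_1),\dots,\sigma(w_n)$.

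The \emph{saddle measure} $\Sad$ is a measure on configurations consisting of a point $z$, a system of curves with signed complementary components, a field $h$ and two types $\tau^-<\tau^+$. It is the sum of two parts.

\paragraph{Stars.} Sum over all sets $J$ of four marked points. Sample the level lines from the other $2N-4$ points. Restrict to the event $\mathcal J$ that they end outside $J$ and leave the points of $J$ on one component $O$. Choose $z$ with measure $\varrho_O(z)\,\diff^2z$, and then four arms with law $\Q_{O,z}$. Each of the four sectors takes the sign of its boundary arc. The type $\tau^\pm$ is obtained by declaring the two sectors of sign $\pm$ to be connected at $z$.

\paragraph{Lassos.} Sample $\Gamma$ and sum over the components $O$ of $D\setminus\Gamma$. Choose $(z,\beta)$ with measure $\Lambda_O$, restricted to $z\in\Gamma$, and reverse the sign inside $\beta$. Of the types before and after this reversal, $\tau^-$ is the smaller and $\tau^+$ the larger.

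\medskip
In both cases, $h$ consists of independent free fields in the complementary components of the curves, with constant boundary value $\pm\lambda$ according to the sign.

\begin{theorem}\label{thm:russo}
Let $F$ be a cylinder function, $f,g\in C_c^\infty(D)$, $\Phi=e^{\mathrm i\langle h,g\rangle}$ and $\partial_f\Phi=\mathrm i\langle f,g\rangle\Phi$. Then
\begin{equation}\label{eq:main}
\E\big[F(\tau)\,(X_f\Phi-\partial_f\Phi)\big]=\frac1{2\lambda}\int f(z)\,\big(F(\tau^+)-F(\tau^-)\big)\,\Phi\,\diff\Sad ,
\end{equation}
and the integral converges absolutely. For $g=0$ the left-hand side is $\frac{\diff}{\diff s}\big|_{s=0}\E[F(\tau(h+sf))]$.

If $f$ is supported in the interior of a closed disc $B\subset D$, the identity remains true with a bounded factor $\Theta(A_B)$ on both sides.
\end{theorem}

On the right, $A_B$ consists of the initial segments of the curves of the star or lasso. The proof occupies the rest of this section. We cut $f$ into pieces of size $\varepsilon$ and explore the lines up to each piece. Pieces reached by four lines produce the stars, and those reached by two produce the lassos. For small $\varepsilon$ the factor $\Theta(A_B)$ is measurable with respect to each of these explorations. It is carried unchanged through every step, so we omit it.

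\subsection{Exploration up to a small disc}

Let $B$ have centre $z$ and radius $2\varepsilon$, and write $A=A_B$. If $k>0$, then $D_B\setminus B$ consists of $k$ sectors. The boundary of each carries a single sign outside $B$. Let $\sigma_A(v)$ be the sign of the sector, or other component of $D\setminus A$, that contains $v$. On $B$ put $\sigma_A=1$. Let $\delta_A(v)$ be the probability that Brownian motion from $v$ hits $B$ before $A\cup\partial D$. On $\{k>0\}$, Beurling's estimate gives
\begin{equation}\label{eq:beur}
\Prob[\sigma(v)\ne\sigma_A(v)|A]\le\delta_A(v)\le C(\varepsilon/|v-z|)^{1/2}.
\end{equation}

\begin{lemma}\label{lem:arms}
There is a locally finite measure $\mathfrak m$ on $D$ without atoms such that, for $z$ in a compact set and small $\varepsilon$:
\begin{enumerate}
\item[(i)] $\Prob[\Gamma\setminus A\not\subset B(z,\rho)|A]\le C(\varepsilon/\rho)^{1/2}$ on $\{k>0\}$;
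\item[(ii)] $\Prob[k\ge4]\le\mathfrak m(B(z,32\varepsilon))$;
\item[(iii)] $\Prob[k\ge6]\le C\varepsilon^{1/2}\,\Prob[k\ge4]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), apply lemma~\ref{lem:cross} of the appendix with $u=\delta_A$, using \eqref{eq:onept} and \eqref{eq:beur}.

For (ii), note that $k/2$ is the number of chords that meet $B$. Let $\gamma_a$ be the chord from $x_a$, and let $u_a(v)$ be the probability that Brownian motion from $v$ reaches $\partial D$ before $\gamma_a$. Given $\gamma_a$, the bound \eqref{eq:onept} holds with $\vartheta\le u_a(v)$. Suppose that $\gamma_a$ meets $B$. By lemmas~\ref{lem:cross} and~\ref{lem:riesz}, another chord does so with conditional probability at most
\[
C\sup_{B(z,8\varepsilon)}u_a\le C\,(\Delta u_a)(B(z,32\varepsilon)).
\]
Take $\mathfrak m=C\sum_a\E[\Delta u_a]$. It is locally finite and has no atoms, because $u_a$ is subharmonic in $D$ with values in $[0,1]$.

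For (iii), suppose that three chords meet $B$. Following a segment in $B$, we find two chords $\gamma_a,\gamma_b$ that meet $B$ and bound a common component. They show the same sign to the region between them. Given such a pair, \eqref{eq:onept} holds with $\vartheta$ at most the probability of reaching $\partial D$ before $\gamma_a\cup\gamma_b$. This probability is at most $C\varepsilon^{1/2}$ on $B(z,8\varepsilon)$. Apply lemma~\ref{lem:cross} and sum over $a,b$.
\end{proof}

\subsection{Localisation}

Let $\chi_i\ge0$ be a partition of unity made of rescaled translates of one smooth function, with $\chi_i$ supported in $B(z_i,\varepsilon)$ and $z_i\in\varepsilon\mathbb Z^2$. Put $f_i=f\chi_i$, so that $\|\Delta f_i\|_{L^1}\le C$. We keep only the indices with $f_i\neq0$. The index $i$ on $B,A,k,D$ refers to the closed disc of centre $z_i$ and radius $2\varepsilon$. Lemma~\ref{lem:arms} gives
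\begin{equation}\label{eq:sum4}
\sum_i\Prob[k_i\ge4]\le C,\qquad \sum_i\Prob[k_i\ge6]\to0\quad\text{as }\varepsilon\to0 .
\end{equation}
Moreover, for $w\in D$ and any $A_i$-measurable $e_i\ge0$,
\begin{equation}\label{eq:sum2}
\sum_i\E[\one_{k_i=2}\,\delta_{A_i}(w)\,e_i]\le C\,\E\Big[\max_{i:\,k_i=2}e_i\Big].
\end{equation}
Indeed, choose a constant $R$ such that $\Gamma\setminus A_i\subset B(z_i,R\varepsilon)$ with conditional probability at least $1/2$. Restricting each term to this event costs a factor $2$. On the event we have $\delta_{A_i}(w)\le C\omega_\Gamma(w,B(z_i,2R\varepsilon))$, since Brownian motion from $B(z_i,R\varepsilon)$ hits $\Gamma$ within $B(z_i,2R\varepsilon)$ with probability bounded below. These discs have bounded overlap, which proves \eqref{eq:sum2}.

We now define an $A_i$-measurable approximation $F_i$ of $F=F(\tau)$. If $k_i=0$, put $F_i=F$. If $k_i=2$, the link pattern is known, and we evaluate $F$ on it and on the signs $\sigma_{A_i}$. If $k_i=4$, let $\mathcal E_i$ be the event that the positive arcs of $D_i$ are connected. Evaluate $F$ on the signs $\sigma_{A_i}$ and on the pattern given by $\mathcal E_i$ or its complement. Call these values $F_i^+$ and $F_i^-$, and put $F_i=F_i^-$. If $k_i\ge6$, put $F_i=0$. By (\ref{eq:beur}--\ref{eq:sum2}), $\sum_i\Prob[F\ne F_i]\le C$.

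Gaussian integration by parts in $D\setminus A_i$ gives $\E[X_{f_i}\Phi-\partial_{f_i}\Phi|A_i]=0$. So we may replace $F$ by $F-F_i$ in the $i$-th term. Put
\[
\Phi_A=\E[\Phi|A]=e^{\mathrm i\langle h_A,g\rangle-G_A(g,g)/2},\qquad Y_i=\E[X_{f_i}|\Gamma]=\langle h_\Gamma,-\Delta f_i\rangle .
\]
Then $|Y_i|\le C$, and
\[
\E[X_{f_i}\Phi-\partial_{f_i}\Phi|\Gamma]=\Phi_\Gamma\big(Y_i-\mathrm i\langle H_\Gamma f_i,g\rangle\big).
\]
Beurling's estimate gives $|\langle H_\Gamma f_i,g\rangle|\le C\varepsilon^{1/2}$. Hence the left-hand side of \eqref{eq:main} equals
\begin{equation}\label{eq:local}
\sum_i\E\big[\one_{k_i\in\{2,4\}}\,(F-F_i)\,\Phi_\Gamma Y_i\big]+o(1).
\end{equation}

\subsection{Four tips}

On $\{k_i=4\}$ we have $F-F_i=(F_i^+-F_i^-)\one_{\mathcal E_i}$, unless $\sigma(w_j)\ne\sigma_{A_i}(w_j)$ for some $j$. The total probability of these exceptions is at most
\[
\sum_{i,j}\mathfrak m(B(z_i,32\varepsilon))\,\min\big(1,C(\varepsilon/|w_j-z_i|)^{1/2}\big),
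\]
which tends to zero because $\mathfrak m$ has no atoms.

By \eqref{eq:onept} and \eqref{eq:beur}, the bounded variable $|\langle h_\Gamma-h_{A_i},g\rangle|$ has conditional expectation $O(\varepsilon^{1/2})$. So does $(G_{A_i}-G_\Gamma)(g,g)\ge0$, whose conditional expectation is the conditional variance of $\langle h_\Gamma,g\rangle$. In view of \eqref{eq:sum4} we may thus replace $\Phi_\Gamma$ by $\Phi_{A_i}$. By proposition~\ref{prop:four} in $D_i$, the four-tip part of \eqref{eq:local} is
\[
\frac1{2\lambda}\sum_i\int f_i(z)\,\E\big[\one_{k_i=4}\,(F_i^+-F_i^-)\,\Phi_{A_i}\,\varrho_{D_i}(z)\big]\,\diff^2z+o(1).
\]
Split this according to the set $J$ of starting points of the four lines that reach $B_i$. Condition on the other lines and apply lemma~\ref{lem:weight} in $O$. The main term becomes
\begin{equation}\label{eq:starsum}
\frac1{2\lambda}\sum_J\E\Big[\one_{\mathcal J}\int\varrho_O(z)\sum_if_i(z)\,\one_{B_i\subset O}\,\Q_{O,z}\big[(F_i^+-F_i^-)\Phi_{A_i}\big]\,\diff^2z\Big].
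\end{equation}

The same computation, together with $\int|f_i|\varrho_{D_i}\le C$, \eqref{eq:sum4} and Fatou's lemma, shows that $\sum_J\E[\one_{\mathcal J}\int_O|f|\varrho_O]<\infty$. Now fix $z\in O$ and let $\varepsilon\to0$ with $f_i(z)\ne0$. Under $\Q_{O,z}$ the explored segments exhaust the four arms. Thus $F_i^\pm\to F(\tau^\pm)$, while $h_{A_i}$ and $G_{A_i}$ converge to the mean and covariance of the field attached to the star. By dominated convergence, \eqref{eq:starsum} tends to the star part of \eqref{eq:main}.

\subsection{Two tips}

On $\{k_i=2\}$, we have $F\ne F_i$ only if $\sigma(w_j)\ne\sigma_{A_i}(w_j)$ for some $j$. In that case put
\[
\Psi=\frac{(F-F_i)\,\Phi_\Gamma}{\#\{j:\sigma(w_j)\ne\sigma_{A_i}(w_j)\}}.
\]
For a lasso, define $\Psi(\Gamma,\beta)$ in the same way. It is the change in $F$ caused by the reversal inside $\beta$, times the conditional expectation of $\Phi$, divided by the number of $w_j$ inside $\beta$.

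Fix one point $w$ among the $w_j$, and let $\mathcal F=\{\sigma(w)\ne\sigma_{A_i}(w)\}$. The two-tip part of \eqref{eq:local} is the sum over these points of
\[
T_\varepsilon(w)=\sum_i\E[\one_{k_i=2}\,\one_{\mathcal F}\,\Psi Y_i].
\]
Define
\[
\bar\Psi_i=\E[\Psi|A_i,\mathcal F],\qquad e_i=\delta_{A_i}(w)^{-1}\big|\E[\one_{\mathcal F}(\Psi-\bar\Psi_i)Y_i|A_i]\big|,
\]
both being zero if $\mathcal F$ is impossible given $A_i$. They are bounded functions of $A_i$. The next lemma says that the large excursion forced by $\mathcal F$ is a bubble which decouples from $Y_i$.

\begin{lemma}\label{lem:bubble}
Fix a realisation of $\Gamma$ that avoids the $w_j$, and let $O$ be the component containing $w$. Let $\varepsilon\to0$ along a sequence, with indices $i$ such that $k_i=2$ and $z_i\to z$. Then $e_i\to0$. If $z\in\partial O$, then $\bar\Psi_i\to\nu_{O,z,w}[\Psi(\Gamma,\cdot)]$.
\end{lemma}

\begin{proof}
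If $z\notin\partial O$, then $\mathcal F$ is eventually impossible. Otherwise, let $O'$ be the component on the other side of the chord through $z$. The domain $D_i$ is the union of $O$, $O'$ and an arc of this chord that shrinks to $z$. Conditional expectations given $A_i$ are averages over a new SLE$_4$ curve $\eta$ between the two tips. We write $\Prob^*$ for its law given $\mathcal F$, and put $\delta=\delta_{A_i}(w)$, which tends to zero.

\emph{Coordinates.} Map $D_i$ onto the disc by $\psi_i$, sending $w$ to $0$ and one tip to $1$. The image of $B_i$ is connected, touches $1$, and is hit from $0$ with probability $\delta$. Hence it lies in $B(1,C\delta)$. Let $\psi$ map $(O,w,z)$ to $(D,0,1)$. The map $\psi_i\circ\psi^{-1}$ fixes $0$ and sends the unit circle, apart from a shrinking arc at $1$, into the circle. By Schwarz reflection it tends to the identity, uniformly outside every neighbourhood of $1$.

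\emph{The other side.} For $v$ in the sector not containing $w$, let $\vartheta_t$ be the probability of $\sigma(v)\ne\sigma_{A_i}(v)$ given $\eta[0,t]$. The two sectors have opposite signs. Hence $\vartheta_t$ has non-increasing covariation with the conditional probability of $\mathcal F$, and it is a supermartingale under $\Prob^*$. It\^o's formula for $\vartheta-\vartheta^2/2$ gives $\E^*\langle\vartheta\rangle_\infty\le2\vartheta_0$. Since $4\lambda^2\langle\vartheta\rangle$ is the increment of $\ell(v)$, the first bound in \eqref{eq:onept} holds under $\Prob^*$ in this sector.

By lemma~\ref{lem:cross}, $\eta$ leaves $B(z_i,\rho)$ within this sector with $\Prob^*$-probability at most $C(\varepsilon/\rho)^{1/2}$. The sector contains all of the Jordan domain $O'$ except a shrinking neighbourhood of $z$. Therefore $\eta\cap O'$ shrinks to $z$ in $\Prob^*$-probability.

\emph{Continuity.} Suppose that $\psi_i(\eta)$ converges to a bubble $\psi(\beta)$ and that $\eta\cap O'$ shrinks to $z$. By the first step, $A_i\cup\eta\to\Gamma\cup\beta$ in the Hausdorff metric, and the signs converge off this set. The Green's functions converge by Carath\'eodory's theorem. Almost every bubble has zero area and avoids the $w_j$, and for such a bubble $\Psi\to\Psi(\Gamma,\beta)$.

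\emph{Decoupling.} Put $b=\delta^{1/3}$. Grow $\eta$ from each end until its image leaves $B(1,b)$. Call the result $A'$, and let $\mathcal G$ be the event that both ends do leave. Then $\mathcal F\subset\mathcal G$. Lemma~\ref{lem:cross}, with $u$ the harmonic measure of the short arc, gives $\Prob[\mathcal G|A_i]\le C\delta/b$.

On $\mathcal G$ the two arcs cut $D\cap B(1,b)$ into three parts, each bounded by a single sign inside $B(1,b)$. Brownian motion from $B(1,C\delta)$ leaves $B(1,b)$ before hitting $\partial D$ with probability $O(\delta/b)$. With $Y'=\E[Y_i|A']$, the second bound in \eqref{eq:onept} therefore gives
\begin{equation}\label{eq:dec}
\E\big[\one_{\mathcal G}\,|Y_i-Y'|\,\big|A_i\big]\le C(\delta/b)^2=o(\delta).
\end{equation}

Given $A'$ and $\mathcal F$, the rest of $\psi_i(\eta)$ is the image of a conditioned SLE$_4$ between two points of $B(1,Cb)$, under a conformal map within $O(b)$ of the identity. So the conditional law of $\psi_i(\eta)$ tends to $\nu_{D,1,0}$, uniformly in $A'$. By the two preceding steps, $\E^*[\Psi|A']\to\nu_{O,z,w}[\Psi(\Gamma,\cdot)]$ in $L^1(\Prob^*)$. This gives the limit of $\bar\Psi_i$. Finally, \eqref{eq:dec} and $\Prob[\mathcal F|A_i]\le\delta$ give
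\[
e_i\le o(1)+C\,\E^*\big|\E^*[\Psi|A']-\bar\Psi_i\big|\to0.\qedhere
\]
\end{proof}

By compactness, the lemma implies that $\max_{i:k_i=2}e_i\to0$ almost surely. By \eqref{eq:sum2} we may replace $\Psi$ by $\bar\Psi_i$ in $T_\varepsilon(w)$. Since $\one_{\mathcal F}=(1-\sigma_{A_i}(w)\sigma(w))/2$, the identity \eqref{eq:harm} then gives
\[
T_\varepsilon(w)=-\frac1{2\lambda}\,\E\int\omega_\Gamma(w,\diff z)\sum_i\one_{k_i=2}\,f_i(z)\,\sigma_{A_i}(w)\,\bar\Psi_i+o(1).
\]
For fixed $z\in\Gamma$ and small $\varepsilon$, every $i$ with $f_i(z)\ne0$ has $k_i=2$ and $\sigma_{A_i}(w)=\sigma(w)$. By the lemma and bounded convergence,
\[
T_\varepsilon(w)\to-\frac1{2\lambda}\,\E\Big[\sigma(w)\int\omega_\Gamma(w,\diff z)\,f(z)\,\nu_{O,z,w}[\Psi(\Gamma,\cdot)]\Big].
\]
The change in $F$ caused by the reversal, multiplied by $-\sigma(w)$, is $F(\tau^+)-F(\tau^-)$. In the sum over $w$, the denominator of $\Psi$ ensures that each bubble is counted once. We obtain the lasso part of \eqref{eq:main}, which involves a mass of at most $n$. This proves theorem~\ref{thm:russo}.

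\section{Saddle points and reconnection}\label{sec:saddle}

\subsection{Increasing the field}

Let $f\in C_c^\infty(D)$ be non-negative and not zero. By lemma~\ref{lem:mono}, $\tau(h+sf)$ is almost surely increasing along rational $s$. It therefore has one-sided limits $\tau(s\pm)$ at every real $s$. We call $s$ a \emph{jump} if they differ.

\begin{theorem}\label{thm:jumps}
For every measurable $\Xi\ge0$,
\begin{multline}\label{eq:jumps}
\E\sum_{\text{jumps }s}\Xi\big(s,h+sf,\tau(s-),\tau(s+)\big)\\
=\frac1{2\lambda}\int_{\mathbb R}\diff s\int f(z)\,\Xi(s,h,\tau^-,\tau^+)\,e^{sX_f-s^2\|\nabla f\|^2/2}\,\diff\Sad .
\end{multline}
In particular, almost surely every change of the link pattern occurs at a single star, and every change of a sign occurs at a single lasso.
\end{theorem}

The pair $(\tau^-,\tau^+)$ determines the curves and the point $z$. Thus \eqref{eq:jumps} includes the law of the position of the saddle.

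\begin{proof}
\emph{Step 1: one direction.} Write $h=h^\perp+\xi f$ with $\xi=X_f/\|\nabla f\|^2$. Then $\xi$ is independent of $h^\perp$ and has a Gaussian density $\mathsf n$. Define a measure on triples $(h,\tau^-,\tau^+)$ by
\[
\mathsf J_f=\E\sum_{\xi}\mathsf n(\xi)\,\delta_{(h^\perp+\xi f,\;\tau^-,\;\tau^+)},
\]
where the sum runs over the jumps on the line $h^\perp+\mathbb Rf$. Under $\mathsf J_f$ the two types are functions of the field. Since $\mathsf n(\xi-s)/\mathsf n(\xi)$ is the exponential in \eqref{eq:jumps}, it suffices to prove that $2\lambda\mathsf J_f=f\Sad$ as measures on these triples. Integration by parts in $\xi$ gives
\begin{equation}\label{eq:J}
\E\big[F(\tau)(X_f\Phi-\partial_f\Phi)\big]=\int\big(F(\tau^+)-F(\tau^-)\big)\Phi\,\diff\mathsf J_f .
\end{equation}

\emph{Step 2: additivity.} We claim that $\mathsf J_{f+f'}=\mathsf J_f+\mathsf J_{f'}$ for $f,f'\ge0$. This is clear if they are proportional. Otherwise, condition on the part of $h$ orthogonal to the plane spanned by $f$ and $f'$. By lemma~\ref{lem:mono}, each coordinate of $\tau$ is almost everywhere on this plane the indicator of an increasing set. Its boundary is empty or a Lipschitz graph in the direction $f+f'$.

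At almost every point of one of these countably many graphs, each of the others is either absent or has the same tangent. Hence the one-sided types at that point are the same for all non-negative transversal directions. For each of the directions $f$, $f'$ and $f+f'$, the jump measure is arc length on the union of the graphs, times the Gaussian density, times the normal component of the direction. The claim follows.

By the Riesz representation theorem and the extension of positive bimeasures, there is thus a $\sigma$-finite measure $\mathsf J$ on $(z,h,\tau^-,\tau^+)$ with $\mathsf J_f=\int f(z)\,\mathsf J(\diff z,\cdot)$.

\emph{Step 3: comparison.} Disintegrate $\mathsf J$ and $\Sad/2\lambda$ over $(z,h)$, with respect to a common probability measure $\mu$. The kernel of $\mathsf J$ is a multiple $c\ge0$ of the point mass at a pair of types $(a,b)$. Call the other kernel $\Sad_{z,h}$. By \eqref{eq:main} and \eqref{eq:J}, for $\mu$-almost all $(z,h)$ and all cylinder functions $F$,
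\begin{equation}\label{eq:flow}
c\,\big(F(b)-F(a)\big)=\int\big(F(\tau^+)-F(\tau^-)\big)\,\diff\Sad_{z,h}.
\end{equation}

Let $f$ be supported inside a disc $B$. Then $A_B$ is a function of $h^\perp$, so that \eqref{eq:J} also holds with a factor $\Theta(A_B)$. Compare with the last assertion of theorem~\ref{thm:russo}, taking for $F$ each coordinate of $\tau$. It follows that $A_B$ is the same function of the field under $f\Sad$. Now let $B$ shrink to $z$ along a countable family. We find that under $\Sad$ the pair $(z,h)$ decides between star and lasso, and that it determines all curves except possibly the bubble.

For a star, $\Sad_{z,h}$ is therefore carried by one pair, and \eqref{eq:flow} gives $\Sad_{z,h}=c\,\delta_{(a,b)}$. For a lasso, let $\tau^0$ be the type of $\Gamma$. The kernel is carried by pairs $(\tau^0,\tau')$ with $\tau'>\tau^0$ and pairs $(\tau',\tau^0)$ with $\tau'<\tau^0$. Testing \eqref{eq:flow} with functions that vanish at $\tau^0$ gives
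\begin{equation}\label{eq:twostep}
\Sad_{z,h}=c\,\one_{a\ne\tau^0}\,\delta_{(a,\tau^0)}+c\,\one_{b\ne\tau^0}\,\delta_{(\tau^0,b)} .
\end{equation}
This equals $c\,\delta_{(a,b)}$ unless both terms are present.

\emph{Step 4: bubbles do not occur on both sides.} Let $\mathsf P^-$ be the law of the free field in the half-plane with boundary value $-\lambda$. Let $\mathsf M$ be the measure on fields obtained by inserting a positive bubble at $0$, chosen with the bubble measure. In the negative component adjacent to $z$, the field is distributed as $\mathsf M$ for one kind of lasso and as $\mathsf P^-$ for the other. By \eqref{eq:twostep} and Fubini's theorem, the bubble is $\mathsf M$-almost everywhere a function $\beta(h)$ of the field.

Suppose that both terms of \eqref{eq:twostep} are present with positive $\mu$-measure. Then $\mathsf M$ and $\mathsf P^-$ are not mutually singular. Dilations preserve $\mathsf P^-$ and multiply $\mathsf M$ by constants. So the set on which the absolutely continuous part of $\mathsf M$ has positive density is invariant, up to $\mathsf P^-$-null sets. On this set, the diameter of $\beta(h)$ under $\mathsf P^-$ has a finite, non-zero, dilation-invariant distribution on $(0,\infty)$. No such distribution exists. Hence $2\lambda\mathsf J=\Sad$.
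\end{proof}

\subsection{Moving the boundary condition}

Take the half-plane with marked points $0,t,1,\infty$. The fields $h_t=h^0+\varphi_t$, all built from the same $h^0$, increase with $t\in(0,1)$. By lemma~\ref{lem:mono} so do their types, and we define one-sided limits as before. The event $\mathcal E$ starts to hold at some $t=T$. Since $\Prob[h_t\in\mathcal E]=t$, this threshold is uniformly distributed.

\begin{theorem}\label{thm:sweep}
Almost surely, $\tau(T-)$ and $\tau(T+)$ are the two types of one star. Its centre $Z$ and $T$ have joint density
\begin{equation}\label{eq:sweep1}
\frac4{\pi^2}\,\frac{t(1-t)\,y^3}{|z|^2\,|z-1|^2\,|z-t|^4}\;\diff t\,\diff^2z ,\qquad y=\mathrm{Im}\,z .
\end{equation}
Given $(T,Z)$, the star is a four-sided radial SLE$_4$. Let $\omega,\omega_3,\omega_4$ be the harmonic measures of $(0,1)$, $(1,\infty)$, $(-\infty,0)$ seen from $Z$. Their law on the simplex is
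\begin{equation}\label{eq:sweep2}
2\,(1-\pi\omega\cot\pi\omega)\,\diff\omega_3\,\diff\omega_4 .
\end{equation}
\end{theorem}

\begin{proof}
We have $\partial_t\varphi_t=2\lambda K_t$, with the Poisson kernel $K_t(z)=y/(\pi|z-t|^2)$. The density \eqref{eq:sweep1} is $K_t\varrho_t$, where $\varrho_t$ is \eqref{eq:rhoH} for the present marked points. With $\theta=\pi\omega$, elementary integration gives
\[
\int_0^1\frac{t(1-t)}{|z-t|^4}\,\diff t=\frac{|z||z-1|}{2y^3}\,(\sin\theta-\theta\cos\theta),\qquad \sin\theta=\frac{y}{|z||z-1|}.
\]
Moreover $\pi^2\,\diff\omega_3\,\diff\omega_4=y\,|z|^{-2}|z-1|^{-2}\,\diff^2z$. So the marginal of \eqref{eq:sweep1} is \eqref{eq:sweep2}. Its total mass is
\[
2\int_0^1(1-\omega)(1-\pi\omega\cot\pi\omega)\,\diff\omega=1,
\]
because $\omega(1-\omega)\cot\pi\omega$ is odd about $\omega=1/2$.

Fix $t$, and let $\Sad_t$ be the star part of the saddle measure. Take $\chi\in C_c^\infty$ with $0\le\chi<1$, and put $f=2\lambda\chi K_t$. For small $\delta$ we have $\delta f\le\varphi_{t+\delta}-\varphi_t$. By lemma~\ref{lem:mono}, if the link pattern of $h_t+sf$ jumps at some $s\in(0,\delta)$, then $t\le T\le t+\delta$. Let $\Theta(t,\tau)\ge0$ be bounded and continuous. Theorem~\ref{thm:jumps} and the definition of $\tau^-$ as a left limit give
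\[
\liminf_{\delta\to0}\frac1\delta\,\E\big[\Theta(t,\tau(h_t));\,t\le T\le t+\delta\big]\ge\int\chi(z)K_t(z)\,\Theta(t,\tau^-)\,\diff\Sad_t .
\]
Let $\chi\uparrow1$ and integrate over $t$. By Fatou's lemma,
\[
\E\,\Theta(T,\tau(T-))=\lim_{\delta\to0}\E\,\frac1\delta\int_{(T-\delta)\vee0}^T\Theta(t,\tau(h_t))\,\diff t\ge\int_0^1\diff t\int K_t(z)\,\Theta(t,\tau^-)\,\diff\Sad_t .
\]
Both sides are integrals against probability measures, so equality holds.

The same argument with $s\in(-\delta,0)$ shows that $\tau(T+)$ is the type $\tau^+$ of a star with the same law. The signs of the two stars are ordered and have equal expectations. Hence the two stars coincide.
\end{proof}

\section{Conclusion}\label{sec:concl}

We have shown that the level lines of the Gaussian free field respond to a perturbation by reconnecting at saddle points. One explicit measure on stars and lassos gives the derivatives of all passage and connection probabilities, as well as the law of the field at the moment of reconnection. For two lines the density of saddles is elementary, and so is the law of the saddle produced by a moving boundary condition.

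Our results concern the values $\pm\lambda$ on simply connected domains, with passage measured with respect to points. This corresponds to infinite modulus in \cite{HBB}. We have not treated holes of positive size. We expect the same stars and lassos to appear there, reweighted according to the Dirichlet, Neumann or SU$(2)$ condition on each hole. It would also be interesting to find the analogue of \eqref{eq:main} for the flow lines with $\kappa\ne4$.

\appendix
\section{Crossing estimates and monotonicity}

\begin{lemma}\label{lem:cross}
Let $O$ be a bounded open set with simply connected components, whose complement meets $\bar B(z,\rho)$. Put $d(v)=\dist(v,\partial O)$. Let $u\ge0$ be continuous and subharmonic in the annulus $\rho<|v-z|<4\rho$, and zero off $O$. Let $\eta$ be a random closed set with $\Prob[\dist(v,\eta)\le d(v)/8]\le C_0u(v)$ for all $v\in O$ in the annulus. Then $\eta$ contains an arc in $O$ from $|v-z|=2\rho$ to $|v-z|=3\rho$ with probability at most $CC_0\sup u$.
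\end{lemma}

\begin{proof}
Such an arc meets each intermediate circle at a point $v_0\in O$, and $d(v_0)\le4\rho$. The points $v$ of that circle within $d(v_0)/10$ of $v_0$ satisfy $\dist(v,\eta)\le d(v)/8$. They contribute at least $1/11$ to the integral of $1/d$ along the circle. Let $\chi$ be a cut-off function supported in the annulus, equal to $1$ between the radii $2\rho$ and $3\rho$, with $|\nabla\chi|\le C/\rho$. Integrating over the radius, we bound the probability by
\[
\frac{11C_0}{\rho}\int_O\frac{\chi u}{d}\le CC_0\|\chi u/d\|_{L^2(O)}\le CC_0\|\nabla(\chi u)\|_{L^2}\le CC_0\|u\nabla\chi\|_{L^2}\le CC_0\sup u .
\]
The first three steps are the Cauchy-Schwarz inequality, Hardy's inequality for simply connected domains \cite{Anc}, and Caccioppoli's inequality.
\end{proof}

\begin{lemma}\label{lem:riesz}
Let $u\ge0$ be continuous and subharmonic near $\bar B(z,4\rho)$, and zero on a curve from $\bar B(z,\rho)$ to $\partial B(z,2\rho)$. Then $\sup_{B(z,\rho)}u\le C\,(\Delta u)(B(z,4\rho))$.
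\end{lemma}

\begin{proof}
In $B(z,4\rho)$ write $u=H-G\Delta u$, where $H\ge u$ is harmonic and $G$ is the Green's operator. Choose a probability measure $\alpha$ on the curve under which the distance to $z$ is uniform on $(\rho,2\rho)$. Then $G\alpha\le C$. Since $u$ vanishes on the curve, $\int H\,\diff\alpha=\int G\alpha\,\diff(\Delta u)\le C(\Delta u)(B(z,4\rho))$. Harnack's inequality concludes the proof.
\end{proof}

\begin{lemma}\label{lem:mono}
Let $\varphi,\varphi'$ be bounded harmonic functions with alternating boundary values $\pm\lambda$. Let $f,f'\in C_c^\infty(D)$ satisfy $\varphi+f\le\varphi'+f'$. Almost surely, the negative region of $h^0+\varphi'+f'$ is contained in that of $h^0+\varphi+f$.
\end{lemma}

\begin{proof}
We use the first passage set $\mathbb A$ of level $-\lambda$ \cite{ALS1}. It is a function of the field, and the negative components of $D\setminus\Gamma$ are the components of $D\setminus\mathbb A$ adjacent to the negative arcs. For the free field on metric graph approximations of $D$, let $\mathbb A_n$ be the set of points joined to the boundary by a path on which the field is at least $-\lambda$. By \cite[Proposition 4.7]{ALS2}, for piecewise constant boundary values the field and $\mathbb A_n$ converge jointly in law to the continuum field and $\mathbb A$. The sets converge in the Hausdorff metric.

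Now add the linear interpolation of $f$ to the metric graph field. Its Cameron-Martin density converges jointly with the field and is bounded in $L^2$, so the convergence persists. The same holds for $f'$. Take ordered discrete boundary values, and add to $f'$ a vanishing multiple of a fixed cut-off function so that the two discrete means are ordered everywhere. For a common Dirichlet field, the two sets $\mathbb A_n$ are then nested by definition. They converge jointly, since each limit is a function of $h^0$. The limits are therefore nested. As the negative arcs of $\varphi'$ are contained in those of $\varphi$, the lemma follows.
\end{proof}

\end{document}
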